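\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,a4wide}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\fdec}{\widehat f^{\,\mathrm{dec}}}
\newcommand{\fint}{\widehat f^{\,\mathrm{int}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\title{Dispersal density estimation across scales:\\
a short proof and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
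\maketitle

\begin{abstract}
Parents form a Poisson process on $[0,1]$ with intensity of order $n$, and their children are displaced according to a density $\sigma^{-1}f(\cdot/\sigma)$. Both generations are observed, but the parentage is not. The main theorem of Hoffmann and Trabs bounds the risk of estimating an $s$-smooth $f$ at a point, for every known scale $\sigma\in(0,1]$. We give a short and elementary proof. It sums an antiperiodic kernel over all parent--child pairs, so that the contributions of different pairs of families are centred and orthogonal. The resulting rate is never slower than theirs and is polynomially faster at intermediate scales, where their lower bound therefore fails. We prove a matching lower bound at all scales. The least favourable scale is $n^{-(2s+1)/(4s+4)}$, with minimax rate $n^{-s/(4s+4)}$.
\end{abstract}

\section{Introduction}

\subsection{Unmatched data across scales}

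How much is lost when the links between two samples are erased depends on the scale. Children who stay very close to their parents can be traced back to them, and the displacements are then observed almost directly. Children who travel far cannot be traced, and their displacement law has to be recovered from a convolution. A full description of such a problem consists of an estimator and a matching lower bound for every relation between the sample size $n$ and the scale $\sigma$.

\citet{HT} introduced a model in which this question can be posed exactly. Their main result, Theorem~6, is a risk bound valid at all scales.\footnote{Statement numbers refer to the arXiv version that contains a section on unknown scales. We have not compared it with the journal text.} In this paper we prove that theorem, with a better rate, from two second moment computations of a few lines each. We also show that the better rate is optimal.

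\subsection{The dispersal model}

\subsubsection*{Informal description}
Fix $\lambda,\mu>0$, and let $n\ge1$ and $\sigma\in(0,1]$. These four numbers are known. The parents $\mathcal X$ are the points of a Poisson process $M$ on $[0,1]$ with intensity $n\lambda$. Given $M$, the children $\mathcal Y$ are the points of a Poisson process $N$ on $\R$ with intensity
\begin{equation}\label{eq:cox}
y\mapsto\frac{\mu}{\sigma}\sum_{x\in\mathcal X}f\Big(\frac{y-x}{\sigma}\Big),
\end{equation}
where $f$ is a probability density supported in $[-\frac12,\frac12]$. The goal is to estimate $f(z_0)$ from $(\mathcal X,\mathcal Y)$, for a given $z_0\in(-\frac12,\frac12)$.

\subsubsection*{Formal construction by families}
Take independent random variables
\[
m\sim\mathrm{Poiss}(n\lambda),\qquad X_j\sim\mathrm U([0,1]),\qquad
\nu_j\sim\mathrm{Poiss}(\mu),\qquad D_{jk}\sim f\qquad(j,k\ge1).
\]
Family $j$ consists of the parent $X_j$ and the children $Y_{jk}=X_j+\sigma D_{jk}$, $k\le\nu_j$. Since intensities add up when independent Poisson processes are superposed,
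\[
M=\sum_{j\le m}\delta_{X_j},\qquad N=\sum_{j\le m}\sum_{k\le\nu_j}\delta_{Y_{jk}}
\]
have the law described above. We write $X,\nu,D$ for independent copies of $X_1,\nu_1,D_{11}$, and set $\kappa=\E[\nu^2]/\mu^2=1+1/\mu$.

\subsection{Dispersal inference in earlier work}

\subsubsection*{Queues}
Estimating a service time distribution from unmatched arrivals and departures goes back to \citet{Brown}. \citet{Gold} treats this problem through the correlation of the two point processes. \citet{HT} adapt his approach to the present model. They compute the joint Laplace functional of $(M,N)$, differentiate it up to order four, and split the variance of a statistic with two bandwidths into eleven terms, which are bounded one by one. Two further propositions deal with the bias. We know of no other proof of their theorem.

\subsubsection*{Poissonian interactions}
The work closest to ours in method is that of \citet{San}, who estimates wavelet coefficients of $\mu f$ when the number of parents is fixed. She separates true from false parent--child pairs and uses $U$-statistics in the sense of \citet{Hoe}. In our notation, the variance bound in her Lemma~2.1 has terms in $n^{-1}$, $\sigma$ and $n\sigma^2$, as does that of \citet{HT}. We use the same separation, with a kernel for which the third term is absent. Recentring a Poisson random convolution on a discrete circle appears in \citet{Hunt}, for sparse signals.

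\subsubsection*{Shifts and uniform deconvolution}
Comparing the observed pairs with pairs in which one process has been shifted is an old device, used by \citet{PGM} for spike trains and by \citet{LS} for point patterns wrapped on a torus. Our antiperiodic kernel is an instance of it. At large scales we keep, up to normalisation, the deconvolution estimator that \citet{HT} derive from \citet{GJ}.

\subsection{Results and organisation of the paper}

Let $s>0$ be the H\"older regularity of $f$ near $z_0$, and put
\begin{equation}\label{eq:h}
h_1=(n\sigma)^{-1/(2s+3)},\qquad h_2=(n\wedge\sigma^{-1})^{-1/(2s+1)},\qquad
\sigma_*=n^{-(2s+1)/(4s+4)}.
\end{equation}
We have $h_2\le1$, and $h_2\le h_1$ if and only if $\sigma\le\sigma_*$. Theorem~6 of \citet{HT} provides an explicit estimator whose root mean squared error is at most of order
\begin{equation}\label{eq:r}
r_n=h_1^s\wedge\big(h_2^s\vee\sigma\sqrt n\big)=
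\begin{cases}
n^{-s/(2s+1)},&\sigma\le n^{-1},\\
\sigma^{s/(2s+1)},&n^{-1}\le\sigma\le n^{-(2s+1)/(2s+2)},\\
\sigma\sqrt n,&n^{-(2s+1)/(2s+2)}\le\sigma\le n^{-(4s+3)/(6s+6)},\\
(n\sigma)^{-s/(2s+3)},&n^{-(4s+3)/(6s+6)}\le\sigma\le1.
\end{cases}
\end{equation}
In Theorem~\ref{thm:upper} we obtain, for the same class of densities and the same loss,
\begin{equation}\label{eq:rho}
\rho_n=h_1^s\wedge h_2^s=
\begin{cases}
n^{-s/(2s+1)},&\sigma\le n^{-1},\\
\sigma^{s/(2s+1)},&n^{-1}\le\sigma\le\sigma_*,\\
(n\sigma)^{-s/(2s+3)},&\sigma_*\le\sigma\le1.
\end{cases}
\end{equation}
As $\rho_n\le r_n$, their theorem follows. The inequality is strict exactly when $\sigma_*^2<\sigma<\sigma_*$. This contradicts their Theorem~7, which asserts that $r_n$ cannot be improved. Theorem~\ref{thm:lower} shows that the minimax rate is $\rho_n$.

Section~\ref{sec:main} defines the estimator and states the theorems. Section~\ref{sec:disc} locates the error in the earlier lower bound and gives two extensions. The proofs are in Section~\ref{sec:proofs} and use no result of \citet{HT}. The appendix, which the theorems do not need, shows that the construction by families also gives the rate $r_n$ for their original estimators.

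\section{Main results}\label{sec:main}

\subsection{Construction of the estimators}

Let $\ell$ be the integer with $\ell<s\le\ell+1$.

\begin{assumption}\label{ass:K}
The kernel $K\colon\R\to\R$ is absolutely continuous, vanishes outside $(-1,1)$, and satisfies $K'\in L^2$, $\int K=1$ and $\int z^kK(z)\d z=0$ for $1\le k\le\ell$.
\end{assumption}

An example is $(1-z^2)_+$ times a suitable polynomial of degree at most $\ell$. With $b=\frac12-|z_0|$ and $h\in(0,1]$, set
\begin{equation}\label{eq:w}
w(z)=\frac1{bh}K\Big(\frac{z_0-z}{bh}\Big),
\end{equation}
which vanishes outside $(-\frac12,\frac12)$. If the parentage were known, we would use the kernel estimator $(n\lambda\mu)^{-1}\sum_{j,k}w(D_{jk})$, whose mean is $\int wf$. We construct two observable statistics with exactly this mean.

\subsubsection*{The deconvolution approach}
For $|z|\le\frac12$ we have $z+1/\sigma\ge\frac12$, hence
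\begin{equation}\label{eq:ftc}
-\frac1\sigma\int_0^1w'\Big(\frac x\sigma+z\Big)\d x=w(z)-w(z+1/\sigma)=w(z).
\end{equation}
Averaging over the position of the parent thus turns $-\sigma^{-1}w'(Y_{jk}/\sigma)$ into $w(D_{jk})$. We set
\[
\fdec_h(z_0)=-\frac1{n\lambda\mu\sigma}\sum_{y\in\mathcal Y}w'(y/\sigma).
\]

\subsubsection*{The interaction approach}
Let $\sigma\le\frac12$. Then $w(\cdot/\sigma)$ vanishes outside $(-\frac14,\frac14)$, and we define $\psi\colon\R\to\R$ by
\[
\psi(u)=w(u/\sigma)\quad\text{for }|u|\le\tfrac14,\qquad
\psi(u+\tfrac12)=-\psi(u)\quad\text{for all }u.
\]
This function has period $1$ and satisfies
\begin{equation}\label{eq:psi}
\psi(\sigma z)=w(z)\ \text{ for }|z|\le\tfrac12,\qquad
\int_0^1\psi=0,\qquad\int_0^1\psi^2=2\sigma\|w\|_{L^2}^2.
\end{equation}
We set
\[
\fint_h(z_0)=\frac1{n\lambda\mu}\sum_{x\in\mathcal X}\sum_{y\in\mathcal Y}\psi(y-x).
\]
A child paired with its own parent contributes $w(D_{jk})$. For any other pair, $y-x$ is uniform modulo~$1$, so the contribution has mean zero. No boundary term and no bias correction arise.

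\subsubsection*{An estimator for all scales}
\begin{definition}\label{def:est}
For $n\ge16$, and with the notation \eqref{eq:h}, let
\[
\widehat f(z_0)=
\begin{cases}
\fint_{h_2}(z_0),&\text{if }\sigma\le\sigma_*,\\
\fdec_{h_1}(z_0),&\text{if }\sigma>\sigma_*.
\end{cases}
\]
\end{definition}
This is well defined, because $\sigma_*\le n^{-1/4}\le\frac12$ and the bandwidth in use is $h_1\wedge h_2\le1$.

\subsection{Rates of convergence}

Fix a neighbourhood $U_{z_0}$ of $z_0$. As in \citet{HT}, $\mathcal G^s(z_0,L)$ denotes the set of probability densities $f$ that are supported in $[-\frac12,\frac12]$, bounded by $L$, and $\ell$ times differentiable on $U_{z_0}$ with
\[
|f^{(\ell)}(z)-f^{(\ell)}(z')|\le L|z-z'|^{s-\ell},\qquad z,z'\in U_{z_0}.
\]
The symbol $\lesssim$ stands for an inequality up to a constant that may depend on $s,L,z_0,U_{z_0},K,\lambda,\mu$, but not on $n$, $\sigma$, $h$ or $f$.

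\begin{prop}\label{prop:mv}
Let $f\in\mathcal G^s(z_0,L)$ and $h\in(0,1]$. Both $\fdec_h(z_0)$ and, for $\sigma\le\frac12$, $\fint_h(z_0)$ have mean $\int wf$. Moreover,
\[
\Var\big(\fdec_h(z_0)\big)\le\frac{\kappa}{n\lambda\sigma}\|w'\|_{L^2}^2,\qquad
\Var\big(\fint_h(z_0)\big)\le2\kappa\Big(\frac L{n\lambda}+4\sigma\Big)\|w\|_{L^2}^2.
\]
\end{prop}

\begin{thm}\label{thm:upper}
Let $s,L>0$ and $z_0\in(-\frac12,\frac12)$, and let $K$ satisfy Assumption~\ref{ass:K}. For all $n\ge16$ and $\sigma\in(0,1]$, the estimator of Definition~\ref{def:est} satisfies
\[
\sup_{f\in\mathcal G^s(z_0,L)}\E_f\Big[\big(\widehat f(z_0)-f(z_0)\big)^2\Big]^{1/2}\lesssim\rho_n\le r_n.
\]
\end{thm}

We add three comments. {\bf 1)} The estimator uses neither $L$ nor $U_{z_0}$. For $n<16$ the rate $\rho_n$ is bounded away from zero, so the zero estimator attains it. {\bf 2)} Unlike \citet{HT}, we do not need $K$ to be symmetric or constant near the origin. The condition $K'\in L^2$ is also used in their variance bound. {\bf 3)} The interaction estimator is consistent whenever $n\to\infty$ and $\sigma\to0$, whereas the earlier bound requires $\sigma\sqrt n\to0$. The reason is that a kernel of integral one picks up a background of mean $n\lambda\sigma$ from the false pairs. Subtracting this mean leaves the relative fluctuation $n^{-1/2}$ of the population size, which accounts for $\sigma\sqrt n$. The negative half of $\psi$ removes the fluctuation together with the mean.

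\subsection{Minimax optimality}

\begin{thm}\label{thm:lower}
Let $s>0$ and $z_0\in(-\frac12,\frac12)$. Suppose that $\mathcal G^s(z_0,L_0)$ contains a density $f_0$ with $f_0(z_0)>0$, and let $L>L_0$. There is $c>0$ such that, for all $n\ge1$ and $\sigma\in(0,1]$,
\[
\inf_{\widehat\vartheta}\sup_{f\in\mathcal G^s(z_0,L)}\E_f\Big[\big(\widehat\vartheta-f(z_0)\big)^2\Big]^{1/2}\ge c\rho_n,
\]
where $\widehat\vartheta$ ranges over all estimators based on $(\mathcal X,\mathcal Y)$.
\end{thm}

The hypothesis holds for all large $L_0$. If $U_{z_0}\subseteq(-\frac12,\frac12)$, the uniform density shows that the theorem applies to every $L>1$. The condition $n\sigma/|\log\sigma|\to\infty$ of \citet[Theorem~7]{HT} is not needed.

\section{Discussion}\label{sec:disc}

\subsection{The intermediate scales}

At $\sigma=n^{-1/2}$, a scale covered by Theorem~7 of \citet{HT}, we have
\[
r_n=n^{-s/(4s+6)}\qquad\text{and}\qquad\rho_n=n^{-s/(4s+2)}.
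\]
That theorem is therefore false as stated, for every $s>0$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, its conclusion holds exactly for those sequences $\sigma_n$ along which $r_n/\rho_n$ is bounded. These include all sequences that stay outside $(\sigma_*^2,\sigma_*)$.

The error is in the second of the two $\chi^2$ bounds in its proof. In the notation used there, the term $\E_n[I_1(y)^2]$ equals
\[
\Big(1-\frac1{n_x}\Big)\Big(\sum_ka_k\Big)^2+\sum_ka_k^2,\qquad\text{with}\quad
a_k=\int_{(k-1)/n_x}^{k/n_x}K'\Big(y-\frac x{\sigma h}\Big)\d x,
\]
and it is bounded by $(2-1/n_x)(\sum_ka_k)^2$. This requires $\sum_ka_k^2\le(\sum_ka_k)^2$. However, the $a_k$ take both signs, and their sum is zero whenever the integrand is supported in $[0,1]$. The first $\chi^2$ bound does not use this step, and its two main terms are those of \eqref{eq:KL} below.

The qualitative finding of \citet{HT} stands: the minimax rate is not monotone in $\sigma$ and is worst at an intermediate scale. That scale is $\sigma_*$, and the rate there is $n^{-s/(4s+4)}$ rather than $n^{-s/(6s+6)}$. We do not treat unknown $\sigma$. Their upper bounds for that case are not contradicted by our results.

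\subsection{Other offspring distributions}

The proof of Theorem~\ref{thm:upper} uses only the first two moments of $\nu$. It therefore gives the following statement, in which $\nu\equiv1$ is the one-to-one model of \citet[Corollary~14]{HT}.

\begin{cor}
Theorem~\ref{thm:upper} holds for any law of the family size $\nu$ with mean $\mu>0$ and finite variance, with a constant that also depends on $\kappa=\E[\nu^2]/\mu^2$.
\end{cor}

The lower bound relies on \eqref{eq:cox} and is claimed only for Poisson families.

\subsection{The multidimensional case}

Let the parents be uniform on $[0,1]^d$, let $f$ be supported in $[-\frac12,\frac12]^d$, and let $\sigma\le\frac12$. For a product kernel $w$ vanishing outside $(-\frac12,\frac12)^d$, take
\[
\psi(u)=\sum_{l\in\Z^d}\Big(w\Big(\frac{u+l}\sigma\Big)-w\Big(\frac{u+l+e_1/2}\sigma\Big)\Big),\qquad e_1=(1,0,\dots,0).
\]
Then \eqref{eq:psi} holds on the unit cube with $\sigma^d$ in place of the factor $\sigma$, and the proof for the interaction estimator is unchanged. It gives the rate $(n\wedge\sigma^{-d})^{-s/(2s+d)}$.

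\section{Proofs}\label{sec:proofs}

\subsection{Sums within and between families}

We use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:cs}
\Big(\sum_{k\le\nu}\xi_k\Big)^2\le\nu\sum_{k\le\nu}\xi_k^2.
\end{equation}

\begin{lem}\label{lem:within}
If $\E[\varphi(X,D)^2]<\infty$, then $S=(n\lambda\mu)^{-1}\sum_{j\le m}\sum_{k\le\nu_j}\varphi(X_j,D_{jk})$ satisfies
\[
\E[S]=\E[\varphi(X,D)],\qquad\Var(S)\le\frac\kappa{n\lambda}\E[\varphi(X,D)^2].
\]
\end{lem}

\begin{proof}
The variables $V_j=\sum_{k\le\nu_j}\varphi(X_j,D_{jk})$ are i.i.d.\ with mean $\mu\E[\varphi(X,D)]$, and \eqref{eq:cs} gives $\E[V_1^2]\le\E[\nu^2]\E[\varphi(X,D)^2]$. The compound Poisson sum $\sum_{j\le m}V_j$ has mean $n\lambda\E[V_1]$ and variance $n\lambda\E[V_1^2]$.
\end{proof}

\begin{lem}\label{lem:between}
Let $\psi$ be bounded, measurable and $1$-periodic, with $\int_0^1\psi=0$. For $i\ne j$ put $Z_{ij}=\sum_{k\le\nu_j}\psi(X_j+\sigma D_{jk}-X_i)$. Then $R=(n\lambda\mu)^{-1}\sum_{i,j\le m,\,i\ne j}Z_{ij}$ satisfies
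\[
\E[R]=0,\qquad\E[R^2]\le2\kappa\int_0^1\psi^2.
\]
\end{lem}

\begin{proof}
Integrating $Z_{ij}$ over $X_i$ alone, or over $X_j$ alone, gives zero. In particular $\E[R]=0$. If $\{i,j\}\ne\{i',j'\}$, then one of $X_i,X_j$ does not occur in $Z_{i'j'}$, and integrating over it shows that $\E[Z_{ij}Z_{i'j'}]=0$. Given $m$, only $2m(m-1)$ products remain in the square of the sum. Each has expectation at most $\E[Z_{12}^2]$, and $\E[Z_{12}^2]\le\E[\nu^2]\int_0^1\psi^2$ by \eqref{eq:cs}. Finally, $\E[m(m-1)]=(n\lambda)^2$.
\end{proof}

\subsection{Bias and variance bounds}

\begin{proof}[Proof of Proposition~\ref{prop:mv}]
The estimator $\fdec_h(z_0)$ is the sum $S$ of Lemma~\ref{lem:within} with $\varphi(x,z)=-\sigma^{-1}w'(x/\sigma+z)$. For $|z|\le\frac12$ we have $\int_0^1\varphi(x,z)\d x=w(z)$ by \eqref{eq:ftc}, and $\int_0^1\varphi(x,z)^2\d x\le\sigma^{-1}\|w'\|_{L^2}^2$. This gives its mean and its variance bound.

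In $\fint_h(z_0)$, separate the pairs within one family from the others. By \eqref{eq:psi},
\[
\fint_h(z_0)=S+R,
\]
where $S$ now corresponds to $\varphi(x,z)=w(z)$ and $R$ is as in Lemma~\ref{lem:between}. The mean is thus $\int wf$, and the variance is at most
\[
2\Var(S)+2\E[R^2]\le\frac{2\kappa L}{n\lambda}\|w\|_{L^2}^2+8\kappa\sigma\|w\|_{L^2}^2.\qedhere
\]
\end{proof}

The bias is that of an ordinary kernel estimator:
\begin{equation}\label{eq:bias}
\Big|\int wf-f(z_0)\Big|=\Big|\int K(u)\big(f(z_0-bhu)-f(z_0)\big)\d u\Big|\lesssim h^s.
\end{equation}
Indeed, if $[z_0-bh,z_0+bh]\subseteq U_{z_0}$, Taylor's formula and the vanishing moments of $K$ give the bound $L\|K\|_{L^1}(bh)^s$. Otherwise $h$ is bounded below by a positive constant, and the bound $L\|K\|_{L^1}$ suffices.

\subsection{Proof of the upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We have $\|w\|_{L^2}^2\lesssim h^{-1}$ and $\|w'\|_{L^2}^2\lesssim h^{-3}$. By Proposition~\ref{prop:mv} and \eqref{eq:bias}, the mean squared error is at most a constant times
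\[
h_2^{2s}+\frac1{(n\wedge\sigma^{-1})h_2}=2h_2^{2s}\quad\text{if }\sigma\le\sigma_*,\qquad
h_1^{2s}+\frac1{n\sigma h_1^3}=2h_1^{2s}\quad\text{if }\sigma>\sigma_*.
\]
In both cases this equals $2\rho_n^2$.
\end{proof}

For the lower bound we use the two-point method \citep[Chapter~2]{Tsy}. Like \citet{HT}, we perturb by the derivative of a bump and condition on the parents. They then need a uniform lower bound on the random intensity \eqref{eq:cox}, obtained from empirical process theory. We avoid this by conditioning on a local count of parents.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: The hypotheses.} By continuity, there are $a,\gamma>0$ such that $f_0\ge\gamma$ on $J=[z_0-2a,z_0+2a]\subseteq(-\frac12,\frac12)$. Fix a smooth function $G$ supported in $[-a,a]$ with $G'(0)=1$, and set
\[
h=h_1\wedge h_2\le1,\qquad g(z)=\varepsilon h^sG'\Big(\frac{z-z_0}h\Big),\qquad f_1=f_0+g.
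\]
We have $\int g=0$. Both $\|g\|_\infty$ and the $(s-\ell)$-H\"older constant of $g^{(\ell)}$ are $O(\varepsilon)$, uniformly in $h$. For small $\varepsilon>0$, independent of $n$ and $\sigma$, it follows that $|g|\le f_0/2$ and $f_1\in\mathcal G^s(z_0,L)$. Moreover, $f_1(z_0)-f_0(z_0)=\varepsilon\rho_n$.

\emph{Step 2: The divergence.} Let $\P_0,\P_1$ be the laws of $(M,N)$ under $f_0,f_1$, and let $u_0,u_1$ be the corresponding intensities \eqref{eq:cox}. Writing a Poisson process as a Poisson number of i.i.d.\ points, we find that the Kullback--Leibler divergence between the two conditional laws of $N$ given $M$ is
\[
\int\Big(u_1\log\frac{u_1}{u_0}-u_1+u_0\Big)\le\int\frac{(u_1-u_0)^2}{u_0}.
\]
Here we used $\log t\le t-1$ and the convention $0/0=0$. Put
\[
g_y(x)=g\Big(\frac{y-x}\sigma\Big),\qquad W_y=\Big\{x\in[0,1]:\frac{y-x}\sigma\in J\Big\}.
\]
Then $u_0(y)\ge\mu\gamma M(W_y)/\sigma$, and $g_y$ vanishes on $[0,1]\setminus W_y$. Since $M$ has the same law under both hypotheses,
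\[
\KL(\P_1,\P_0)\le\frac\mu{\gamma\sigma}\int_\R\E[Q_y]\d y,\qquad
Q_y=\frac1{M(W_y)}\Big(\sum_{x\in\mathcal X\cap W_y}g_y(x)\Big)^2.
\]
Let $A(y)=\int_0^1g_y$ and $B(y)=\int_0^1g_y^2$. If $B(y)=0$, then $Q_y=0$. Otherwise some $x\in[0,1]$ satisfies $|(y-x)/\sigma-z_0|\le a$. Then $W_y$ contains $[x-a\sigma,x+a\sigma]\cap[0,1]$, so its length $|W_y|$ is at least $a\sigma$. Given $M(W_y)=k\ge1$, the parents in $W_y$ are i.i.d.\ uniform, whence
\[
\E[Q_y\mid M(W_y)=k]=(k-1)\frac{A(y)^2}{|W_y|^2}+\frac{B(y)}{|W_y|}.
\]
As $\E[M(W_y)]=n\lambda|W_y|$ and $\P(M(W_y)\ge1)\le1\wedge n\lambda|W_y|$, we obtain
\[
\E[Q_y]\le\frac{n\lambda}{a\sigma}A(y)^2+\Big(n\lambda\wedge\frac1{a\sigma}\Big)B(y).
\]
Now $\int B=\varepsilon^2\sigma h^{2s+1}\|G'\|_{L^2}^2$. Also,
\[
A(y)=\varepsilon\sigma h^{s+1}\Big(G\Big(\frac{y-\sigma z_0}{\sigma h}\Big)-G\Big(\frac{y-1-\sigma z_0}{\sigma h}\Big)\Big),
\]
so that $\int A^2\le4\varepsilon^2\sigma^3h^{2s+3}\|G\|_{L^2}^2$. With $C$ depending only on $a,\gamma,G,\lambda,\mu$, we conclude that
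\begin{equation}\label{eq:KL}
\KL(\P_1,\P_0)\le C\varepsilon^2\big(n\sigma h^{2s+3}+(n\wedge\sigma^{-1})h^{2s+1}\big)\le2C\varepsilon^2.
\end{equation}

\emph{Step 3: Conclusion.} Decrease $\varepsilon$ so that $2C\varepsilon^2\le\frac12$. Pinsker's inequality gives $|\P_1(E)-\P_0(E)|\le(\KL(\P_1,\P_0)/2)^{1/2}\le\frac12$ for every event $E$. Take $E=\{\widehat\vartheta\ge f_0(z_0)+\varepsilon\rho_n/2\}$. Then $\P_0(E)+\P_1(E^c)\ge\frac12$. Under one of the two hypotheses, the error is therefore at least $\varepsilon\rho_n/2$ with probability at least $\frac14$. This proves the theorem with $c=\varepsilon/4$.
\end{proof}

\appendix
\section{The original estimators}

\citet{HT} obtain the rate $r_n$ from two particular estimators, whose risks are bounded in their Proposition~5. We recover those bounds here. Suppose in addition that $K=1$ on $[-\frac14,\frac14]$, as they do. For $h\in(0,1]$, define $w$ by \eqref{eq:w} with $1$ in place of $b$. The bound \eqref{eq:bias} remains valid. Put
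\[
t=n\lambda,\qquad\phi(y)=-\sigma^{-1}w'(y/\sigma),\qquad\chi(y)=2K'\big(2(\sigma z_0-y)\big),
\]
and $T(\Phi)=(t\mu)^{-1}\sum_{x\in\mathcal X,\,y\in\mathcal Y}\Phi(x,y)$. Their estimators are
\begin{align*}
\widehat f^{(1)}_h&=T(\Phi_1),&\Phi_1(x,y)&=\phi(y)/t,\\
\widehat f^{(2)}_h&=T(\Phi_2)-t\sigma,&\Phi_2(x,y)&=\chi(y)\,w\big((y-x)/\sigma\big).
\end{align*}
In $\Phi_1$ we have omitted their factor $K((\sigma z_0-y+x)/8)$, which equals $1$ on the data.

\begin{prop}
Uniformly over $f\in\mathcal G^s(z_0,L)$, and with $\sigma<\frac18$ in the second bound,
\[
\E\big[(\widehat f^{(1)}_h-f(z_0))^2\big]\lesssim h^{2s}+\frac1{n\sigma h^3},\qquad
\E\big[(\widehat f^{(2)}_h-f(z_0))^2\big]\lesssim h^{2s}+\frac1{nh}+\frac\sigma h+n\sigma^2.
\]
\end{prop}

For $n\ge64$, using $\widehat f^{(2)}_{h_2}$ if $\sigma<n^{-(4s+3)/(6s+6)}$ and $\widehat f^{(1)}_{h_1}$ otherwise gives \eqref{eq:r}.

\begin{proof}
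\emph{Step 1: A general pair sum.} Let $Y=X+\sigma D$, whose density is at most $1$, and let $X'$ be an independent copy of $X$. Put $\alpha(x)=\E[\Phi(x,Y)]$ and $\beta(y)=\E[\Phi(X',y)]$. The pairs within families form a sum as in Lemma~\ref{lem:within}. The other pairs contribute $\Sigma/(t\mu)$, where
\[
\Sigma=\sum_{i<j\le m}H_{ij},\qquad
H_{ij}=\sum_{k\le\nu_j}\Phi(X_i,Y_{jk})+\sum_{k\le\nu_i}\Phi(X_j,Y_{ik}).
\]
Sort the products in $\Sigma^2$ by the number of shared indices. Since the $p$th factorial moment of $m$ is $t^p$, those with no shared index cancel against $\E[\Sigma]^2$, and
\[
\Var(\Sigma)=\tfrac12t^2\E[H_{12}^2]+t^3\E[H_{12}H_{13}].
\]
Conditioning on family $1$ shows that $\E[H_{12}H_{13}]$ is the second moment of $\mu\alpha(X_1)+\sum_{k\le\nu_1}\beta(Y_{1k})$. With \eqref{eq:cs} we obtain
\begin{align*}
\E[T(\Phi)]&=\E[\Phi(X,Y)]+t\,\E[\beta(Y)],\\
\Var(T(\Phi))&\lesssim t^{-1}\E[\Phi(X,Y)^2]+\E[\Phi(X',Y)^2]+t\,\E[\alpha(X)^2]+t\,\E[\beta(Y)^2].
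\end{align*}

\emph{Step 2: Large scales.} For $\Phi_1$, the four second moments are at most $t^{-2}\|\phi\|_{L^2}^2$, so the variance is $O((n\sigma h^3)^{-1})$. By the first equality in \eqref{eq:ftc}, the mean is
\[
(1+t^{-1})\int\big(w(z)-w(z+1/\sigma)\big)f(z)\d z.
\]
The integral of $w(z+1/\sigma)f(z)$ is bounded, and it vanishes for $h\le\frac12-|z_0|$. The bias is thus $O(h^s+n^{-1})$, and $n^{-2}\le(n\sigma h^3)^{-1}$.

\emph{Step 3: Small scales.} Consider $\Phi_2$ with $\sigma<\frac18$. For $|z|\le\frac12$,
\[
\int_0^1\chi(x+\sigma z)\d x=K\big(2\sigma(z_0-z)\big)-K\big(2\sigma(z_0-z)-2\big)=1.
\]
Hence $\E[\Phi_2(X,Y)]=\int wf$ and $\E[\chi(Y)]=1$. If $y\ge-\sigma/2$ and $\chi(y)\ne0$, then $y-\sigma z_0\in[\frac18,\frac12]$, so $x\mapsto w((y-x)/\sigma)$ is supported in $[0,1]$. It follows that $\beta(Y)=\sigma\chi(Y)$, and therefore $\E[\widehat f^{(2)}_h]=\int wf$. The four second moments are at most $\|\chi\|_{L^2}^2=2\|K'\|_{L^2}^2$ times
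\[
L\|w\|_{L^2}^2,\qquad\sigma\|w\|_{L^2}^2,\qquad\sigma^2\|K\|_{L^1}^2,\qquad\sigma^2,
\]
respectively, the third by Young's convolution inequality. Together with \eqref{eq:bias} this proves the second bound.
\end{proof}

\end{document}
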